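# An Eigenvalue Criterion for the Validity of the Simes Test Based on Overlapping Gaussian Quadratic Forms

Claude

*Autonomous unpublished manuscript*

## Abstract

Considering set-based association tests built from Gaussian quadratic forms, we ask whether the Simes inequality holds for their exact p-values. We show that it does not, for any nominal level and any number of tests greater than one, even when all underlying correlations are nonnegative. For exchangeable statistics made of a shared component and independent private components, we determine exactly when it holds. The Simes test is valid for all levels and all numbers of tests if and only if the largest eigenvalue of each statistic is repeated or belongs to the shared component. The same condition gives false discovery rate control for the Benjamini–Hochberg procedure when signals lie in the private components. We also show that the worst-case excess size at level $\alpha$ is at least $\alpha\exp\{-(1+o(1))\log^{1/3}(1/\alpha)\}$, so no error bound of order $\alpha^{1+\delta}$ is possible. In a closed-form example, the size exceeds $0.051$ at level $0.05$.

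*Keywords*: False discovery rate; Positive dependence; Quadratic form; Set-based test; Simes inequality.

## 1 Introduction

Set-based association tests summarize many genetic variants by a quadratic form in their score statistics. Examples are the sum of squared z-scores (Liu et al., 2010) and the sequence kernel association test (Wu et al., 2011). The null distribution of such a statistic is a weighted sum of chi-square variables. When many sets are tested, the p-values can be combined by the test of Simes (1986), or by the related procedures of Hochberg (1988), Hommel (1988) and Benjamini and Hochberg (1995; BH). Sets often overlap, so these procedures need a justification under dependence.

The available justifications rest on strong forms of positive dependence. Sarkar and Chang (1997) and Sarkar (1998) used total positivity, and Benjamini and Yekutieli (2001) used positive regression dependence. The Simes inequality can fail for negatively correlated one-sided normal tests (Hochberg and Rom, 1995; Samuel-Cahn, 1996). Quadratic forms, however, are nonnegatively correlated, and their acceptance events satisfy the Gaussian correlation inequality (Royen, 2014). One might therefore expect them to be safe.

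Recent work has concentrated on the rank-one case of two-sided z-tests. Dobriban (2026) and Lei (2026) showed that BH can exceed its nominal false discovery rate (FDR), but their examples require false null hypotheses. Under the global null, Wei (2026) bounded the size of the Simes test by $e\alpha$, and Zhang (2026) proved exact validity at sufficiently small levels for each fixed number of tests. For quadratic forms with unequal weights, we know of neither a proof of the Simes inequality nor a counterexample.

In this paper we answer the question for quadratic forms in the negative. We also give a necessary and sufficient condition for validity in the basic model of overlap, in which all sets share one component. Our counterexamples use forms of rank at least two, so the rank-one problem remains open.

Section 2 introduces the model, states the criterion and quantifies its failure. Section 3 evaluates a closed-form example, and Section 4 translates the criterion to gene-based tests. Section 5 discusses a correction and the limits of our results. All proofs are in the Supplementary Material.

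## 2 Methods

### 2.1 Notations

Let $\xi_{ij}$ and $\eta_l$ be independent standard normal variables. Under the global null, the $m$ statistics are

$$
Q_i=U_i+W,\qquad U_i=\sum_{j=1}^r\lambda_j\xi_{ij}^2,\qquad W=\sum_{l=1}^s\kappa_l\eta_l^2, \tag{1}
$$

where $r,s\ge1$, $\lambda_1\ge\dots\ge\lambda_r>0$ and $\kappa_1\ge\dots\ge\kappa_s>0$. We set $\lambda_2=0$ if $r=1$. We call $U_i$ the private component and $W$ the shared component.

Let $f$ and $\bar F$ be the density and survival function of $U_i$, with $f(x)=0$ and $\bar F(x)=1$ for $x\le0$. Let $\bar H$ be the survival function of $Q_i$, and define $q_t$ by $\bar H(q_t)=t$. The exact p-values are $p_i=\bar H(Q_i)$. We write $\phi$ and $\bar\Phi$ for the standard normal density and survival function.

### 2.2 The classical Simes test

Let $t_k=k\alpha/m$, where $0<\alpha<1$. The Simes test rejects if $p_{(k)}\le t_k$ for some $k$, and we denote its size by $S_m(\alpha)$. BH rejects the hypotheses with the $R$ smallest p-values, where $R$ is the largest such $k$. Under the global null its FDR equals $S_m(\alpha)$.

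Given $W=w$, the p-values are independent with distribution function $F_w(t)=\bar F(q_t-w)$. Put

$$
\rho_t(w)=F_w(t)/t,\qquad\text{so that}\qquad E\rho_t(W)=1 .
$$

Let $K$ be the number of BH rejections after $p_1$ is replaced by zero, and let $\pi_k(w)=\mathrm{pr}(K\ge k\mid W=w)$. The leave-one-out argument of Benjamini and Yekutieli (2001) gives

$$
S_m(\alpha)=\alpha+\alpha\sum_{k=2}^mE\big[\{\rho_{t_k}(W)-\rho_{t_{k-1}}(W)\}\,\pi_k(W)\big]. \tag{2}
$$

Each $\pi_k$ is nondecreasing. Validity therefore follows if conditioning on a smaller p-value always makes $W$ stochastically larger. This is classical when $f$ is log-concave (Efron, 1965; Sarkar and Chang, 1997), but weighted chi-square densities need not be log-concave.

### 2.3 An eigenvalue criterion for validity

**Assumption 1.** $\lambda_1\le\max(\lambda_2,\kappa_1)$.

Assumption 1 fails exactly when the largest eigenvalue of $Q_i$ is simple and belongs to the private component. Our first result shows that it is sufficient, and allows the sets to differ and to carry signals.

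**Theorem 1.** *Let $Q_i=U_i+c_iW$, where $c_i>0$, $W$ is as in (1), and $U_1,\dots,U_m,W$ are independent. Suppose that:*

- *for each of the $m_0$ true null hypotheses, $U_i$ is a positively weighted sum of independent $\chi_1^2$ variables whose two largest weights satisfy $\lambda_{i1}\le\max(\lambda_{i2},c_i\kappa_1)$, and $p_i$ is exact;*
- *for each false null hypothesis, $U_i$ is arbitrary and $p_i$ is a nonincreasing function of $Q_i$.*

*Then BH has FDR at most $m_0\alpha/m$. In particular, in model (1), Assumption 1 implies $S_m(\alpha)\le\alpha$ for all $m$ and $\alpha$.*

For the converse we use an explicit lower bound on the size. Rescaling $Q_i$ does not change the p-values, so we may take $\lambda_1=1$. When $\kappa_1<1$, define

$$
M=Ee^{W/2}=\prod_l(1-\kappa_l)^{-1/2},\qquad W^*=\sum_l\frac{\kappa_l}{1-\kappa_l}\eta_l^2 .
$$

**Theorem 2.** *Suppose $\lambda_1=1>\max(\lambda_2,\kappa_1)$. If $\bar H(q)\le\alpha\le Me^{-q/2}$, then*

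$$
\liminf_{m\to\infty}S_m(\alpha)\ \ge\ \alpha+\mathrm{pr}(W>q)-\alpha\,\mathrm{pr}(W^*>q). \tag{3}
$$

*Consequently, as $\alpha\to0$ with the weights fixed,*

$$
\liminf_{m\to\infty}S_m(\alpha)-\alpha\ \ge\ \{1+o(1)\}\,\mathrm{pr}(W>q_\alpha)=\alpha^{1/\kappa_1+o(1)} .
$$

The bound combines two sources of rejection, as in the analysis of exchangeable models by Finner, Dickhaus and Roters (2007). If $W>q$, every p-value is at most $\alpha$ and the test rejects at the largest rank. If $W\le q$, the smallest ranks contribute at least $\alpha\,\mathrm{pr}(W^*\le q)$ in the limit. Extremely small p-values come mostly from the private components, so this second contribution falls short of $\alpha$ by less than the first one adds.

**Corollary 1.** *In model (1), $S_m(\alpha)\le\alpha$ for all $m$ and $\alpha$ if and only if Assumption 1 holds. If it fails, then for every sufficiently small $\alpha$ we have $S_m(\alpha)>\alpha$ for all sufficiently large $m$.*

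### 2.4 Asymptotic properties of the excess size

The failure requires neither many tests nor a small level.

**Theorem 3.** *Let $Q_i=\xi_i^2+\epsilon\eta^2$. For every $m\ge2$ and $0<\alpha<1$, there is $C_{m,\alpha}>0$ such that*

$$
S_m(\alpha)=\alpha+C_{m,\alpha}\epsilon^2+o(\epsilon^2)\qquad(\epsilon\downarrow0).
$$

For $m=2$, the procedures of Hochberg and Hommel make a rejection exactly when the Simes test does. They therefore also fail to control the familywise error rate for quadratic forms.

We next consider the worst case. Let $S^*(\alpha)$ be the supremum of $S_m(\alpha)$ over $m$ and over all models (1).

**Theorem 4.** *As $\alpha\to0$,*

$$
S^*(\alpha)\ \ge\ \alpha\Big[1+\exp\big\{-(1+o(1))\log^{1/3}(1/\alpha)\big\}\Big].
$$

Thus $S^*(\alpha)-\alpha$ is not $O(\alpha^{1+\delta})$ for any $\delta>0$.

## 3 Numerical studies

Take $Q_i=\xi_i^2+(\eta_1^2+\eta_2^2)/2$. Then $W$ is standard exponential, $W^*\sim\chi_2^2$ and $M=2$. Conditioning on $\xi_i$ gives

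$$
\bar H(q)=2\bar\Phi(\sqrt q)+e^{-q}\sqrt{\frac{2q}{\pi}}\sum_{n\ge0}\frac{(q/2)^n}{n!\,(2n+1)} .
$$

The right side of (3) is $\alpha+e^{-q}-\alpha e^{-q/2}$. Table 1 evaluates these formulas directly, and every row satisfies $\bar H(q)\le\alpha\le2e^{-q/2}$.

**Table 1.** Lower bounds on the size of the Simes test for all sufficiently large $m$.

| $\alpha$ | $q$ | $2\bar\Phi(\sqrt q)$ | Series | $\bar H(q)$ | Size exceeds |
|---|---|---|---|---|---|
| 0.10 | 4.25 | 0.03925 | 2.5288 | 0.0986 | 0.1023 |
| 0.05 | 5.40 | 0.02014 | 3.5132 | 0.0496 | 0.0511 |
| 0.01 | 8.20 | 0.00419 | 8.8299 | 0.0097 | 0.0101 |

## 4 Application to gene-based tests

Suppose each set consists of a private block of variants with correlation matrix $\Sigma$ and a common block with correlation matrix $\Sigma_0$. Suppose also that distinct blocks are independent. The sums of squared z-scores then follow (1), with the $\lambda_j$ and $\kappa_l$ being the nonzero eigenvalues of $\Sigma$ and $\Sigma_0$.

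If all entries of $\Sigma$ are positive, its largest eigenvalue is simple by Perron's theorem. Corollary 1 then says that the Simes test is valid for all $m$ and $\alpha$ if and only if $\lambda_{\max}(\Sigma)\le\lambda_{\max}(\Sigma_0)$.

For example, let each set contain one shared variant and two private variants with correlation $\varrho$. Validity for all $m$ and $\alpha$ holds when $\varrho=0$ and fails for every $\varrho>0$. The example in Section 3 corresponds to two perfectly correlated private variants and two independent shared variants.

## 5 Discussion

In all our counterexamples the statistics are increasing functions of independent chi-square variables, and the Gaussian correlation inequality applies to their acceptance events. These properties therefore do not imply the Simes inequality.

Theorem 1 suggests a correction in model (1). When Assumption 1 fails, compute the p-values from the reference distribution in which $\lambda_2$ is raised to $\lambda_1$. These p-values are at least as large as the exact p-values of the correspondingly enlarged statistics, which satisfy Assumption 1. The corrected Simes test therefore has size at most $\alpha$.

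The inflation in Table 1 is modest, and we have not quantified how large $m$ must be to reach it. We also do not know whether the exponent $1/3$ in Theorem 4 is optimal. Finally, our counterexamples rule out a general Simes inequality for quadratic forms, but the necessary and sufficient condition covers only model (1).

## Supplementary Material

We use two published results.

**(Y)** Every self-decomposable distribution on the line is unimodal (Yamazato, 1978). Gamma laws are self-decomposable, and the class is closed under scaling and convolution. Hence every positively weighted sum of independent $\chi_1^2$ variables is unimodal.

**(Z)** Let $T$ be a finite sum of independent $\chi_1^2$ variables with positive weights $a_j$, whose largest weight $a$ has multiplicity $d$. Then (Zolotarev, 1961)

$$
\mathrm{pr}(T>x)\sim\prod_{j:\,a_j<a}(1-a_j/a)^{-1/2}\ \mathrm{pr}(a\chi_d^2>x)\qquad(x\to\infty).
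$$

In particular, this tail is asymptotic to a positive constant times $x^{d/2-1}e^{-x/(2a)}$.

### S1 Three lemmas

Throughout this section, $\lambda_1=1$. In polar coordinates, $U_i$ is a $\chi_r^2$ variable times an independent factor in $[\lambda_r,1]$. Hence $f$ is smooth on $(0,\infty)$ and tends to zero at infinity.

**Lemma S1.** *For $0\le c\le1/2$, let $D_c=c\bar F-f$. There are no real $x<y$ with $D_c(x)<0<D_c(y)$.*

*Proof.* First let $c<1/2$. The function $e^{cx}f(x)$ is proportional to the density of $\sum_j\lambda_j(1-2c\lambda_j)^{-1}\xi_j^2$. By (Y), it is unimodal with some mode $x_0\ge0$. On $(0,\infty)$,

$$
D_c'(x)=-e^{-cx}\{e^{cx}f(x)\}' .
$$

Thus $D_c$ is nonincreasing on $(0,x_0)$ and nondecreasing on $(x_0,\infty)$. Since $D_c$ tends to zero at infinity, it is nonpositive on $(x_0,\infty)$. Also $D_c=c\ge0$ on $(-\infty,0]$. These facts prove the claim. The case $c=1/2$ follows because the stated property is preserved by pointwise limits. ∎

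**Lemma S2.** *Under Assumption 1, the density $g(q)=Ef(q-W)$ of $Q_i$ satisfies $g\le\bar H/2$ almost everywhere.*

*Proof.* At least two weights of $Q_i$, say $a$ and $b$, are at least one. Writing the corresponding pair of normal variables in polar coordinates gives

$$
Q_i=\Lambda T+V,\qquad \Lambda=a\cos^2\theta+b\sin^2\theta\ge1,
$$

where $T\sim\chi_2^2$ is independent of $(\Lambda,V)$. Given $(\Lambda,V)$, the variable $Q_i$ is a shifted exponential with rate at most $1/2$. Its conditional density is therefore at most half its conditional survival function. Averaging proves the claim. ∎

**Lemma S3.** *Under Assumption 1, $E\{\rho_t(W)\psi(W)\}$ is nonincreasing in $t\in(0,1)$ for every bounded nondecreasing function $\psi$ on the line.*

*Proof.* Since $q_t$ decreases in $t$, it suffices to show that

$$
J(q)=\frac{E\{\psi(W)\bar F(q-W)\}}{\bar H(q)}
$$

is nondecreasing for $q>0$. By Fubini's theorem, $J$ is locally absolutely continuous. For almost every $q$,

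$$
J'(q)=\frac{E\{\psi(W)D_c(q-W)\}}{\bar H(q)},\qquad c=\frac{g(q)}{\bar H(q)} .
$$

Here $ED_c(q-W)=0$, and $c\le1/2$ by Lemma S2.

If $D_c\ge0$ everywhere, then $D_c(q-W)=0$ almost surely and $J'(q)=0$. Otherwise, let $x_c=\inf\{x:D_c(x)<0\}\ge0$ and $w_0=q-x_c$. By Lemma S1, $D_c(q-w)$ is nonpositive for $w<w_0$ and nonnegative for $w>w_0$. Therefore

$$
\bar H(q)J'(q)=E\big[\{\psi(W)-\psi(w_0)\}D_c(q-W)\big]\ge0 .\qquad∎
$$

### S2 Proof of (2) and Theorem 1

Let $K_i$ be the number of BH rejections after $p_i$ is replaced by zero. Hypothesis $i$ is rejected with $R=k$ if and only if $p_i\le t_k$ and $K_i=k$. Given $W$, the variables $p_i$ and $K_i$ are independent.

For a true null $i$, define

$$
\rho_{i,t}(w)=\mathrm{pr}(p_i\le t\mid W=w)/t,\qquad \pi_{ik}(w)=\mathrm{pr}(K_i\ge k\mid W=w).
$$

Then $\pi_{i1}=1$, $\pi_{i,m+1}=0$ and $E\rho_{i,t}(W)=1$. The contribution of hypothesis $i$ to the FDR is

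$$
\begin{aligned}
\sum_{k=1}^m\frac1k\,\mathrm{pr}(p_i\le t_k,K_i=k)
&=\frac\alpha m\sum_{k=1}^mE\big[\rho_{i,t_k}(W)\{\pi_{ik}(W)-\pi_{i,k+1}(W)\}\big]\\
&=\frac\alpha m\Big(1+\sum_{k=2}^mE\big[\{\rho_{i,t_k}(W)-\rho_{i,t_{k-1}}(W)\}\pi_{ik}(W)\big]\Big).
\end{aligned}
$$

Summing over $i$ in model (1) gives (2).

In the setting of Theorem 1, increasing $W$ weakly decreases every p-value, so each $\pi_{ik}$ is nondecreasing. Apply Lemma S3 to the statistic $Q_i/\lambda_{i1}$, with shared component $c_iW/\lambda_{i1}$. Every term in the last sum is nonpositive, so each true null contributes at most $\alpha/m$. ∎

### S3 Proof of Theorem 2 and Corollary 1

*Step 1: the slope at zero.* Both $U_i$ and $Q_i$ have simple largest weight one. By (Z), $\bar H(q)\sim M\bar F(q)$, and $\bar F(q-w)\sim e^{w/2}\bar F(q)$ for fixed $w$. Hence

$$
\rho_t(w)\to\rho(w):=e^{w/2}/M\qquad(t\downarrow0).
$$

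*Step 2: the case $w\le q$.* By hypothesis, $\alpha\rho(w)\le1$. Fix $0<\beta<\alpha\rho(w)$. By Step 1, there is $\delta\in(0,\alpha)$ such that $F_w(t)\ge\beta t/\alpha$ for all $t\le\delta$.

Given $W=w$, the variables $V_i=F_w(p_i)$ are independent and uniform. Up to a null event, the test rejects whenever

$$
V_{(k)}\le\beta k/m\quad\text{for some }k\le\delta m/\alpha .
$$

Without the restriction on $k$, this event has probability exactly $\beta$, by the theorem of Simes (1986) for independent uniform variables. Since $\beta<1$, the Glivenko–Cantelli theorem shows that the probability of $V_{(k)}\le\beta k/m$ for some $k>\delta m/\alpha$ tends to zero. Letting $\beta\uparrow\alpha\rho(w)$ gives

$$
\liminf_{m\to\infty}\mathrm{pr}(\text{reject}\mid W=w)\ge\alpha\rho(w).
$$

*Step 3: the case $w>q$.* Every $Q_i$ exceeds $q$, so $p_{(m)}\le\bar H(q)\le\alpha$ and the test rejects.

*Step 4: integration.* Fatou's lemma gives

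$$
\liminf_{m\to\infty}S_m(\alpha)\ge\mathrm{pr}(W>q)+\alpha E\{\rho(W)\mathbf 1(W\le q)\}.
$$

Weighting by $\rho(W)$ changes the variance of $\eta_l$ to $(1-\kappa_l)^{-1}$ and preserves independence. The last expectation is therefore $\mathrm{pr}(W^*\le q)$, which proves (3).

*Step 5: small levels.* Take $q=q_\alpha$. By (Z), $\alpha e^{q/2}$ is asymptotic to a positive constant times $q^{-1/2}$. Thus the hypothesis of (3) holds for small $\alpha$.

The largest weights of $W$ and $W^*$ are $\kappa_1$ and $\kappa_1/(1-\kappa_1)$, and they have the same multiplicity. So (Z) also gives

$$
\mathrm{pr}(W^*>q)=O(e^{q/2})\,\mathrm{pr}(W>q).
$$

It follows that $\alpha\,\mathrm{pr}(W^*>q)=O(q^{-1/2})\,\mathrm{pr}(W>q)$. Finally, $\log\mathrm{pr}(W>q)\sim-q/(2\kappa_1)$ and $\log\alpha\sim-q/2$. This proves Theorem 2.

Corollary 1 follows from Theorems 1 and 2. ∎

### S4 Proof of Theorem 3

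Here $f$ is the $\chi_1^2$ density and $W=\epsilon\eta^2$. Define $x_k>0$ by $\bar F(x_k)=t_k$. As $\epsilon\downarrow0$, we have $q_{t_k}\to x_k$, and pointwise

$$
\epsilon^{-1}\{\bar F(q_{t_k}-W)-\bar F(q_{t_k})\}\to f(x_k)\eta^2 .
$$

For small $\epsilon$, the difference in braces is at most $f(x_k/2)W$ when $W\le x_k/4$, and at most $1\le4W/x_k$ otherwise. The convergence is therefore dominated by a multiple of $\eta^2$ and holds in $L^2$. Subtracting expectations gives

$$
\epsilon^{-1}\{F_W(t_k)-t_k\}\to f(x_k)(\eta^2-1)\quad\text{in }L^2. \tag{S1}
$$

Let $V_{(1)}\le\dots\le V_{(m-1)}$ be uniform order statistics. For $0\le u_2\le\dots\le u_m\le1$ and $k\ge2$, put

$$
\Pi_k(u_2,\dots,u_m)=\mathrm{pr}\{V_{(l-1)}\le u_l\text{ for some }l\ge k\}.
$$

On this region, $\Pi_k$ is a sum of multinomial probabilities and hence a polynomial. It is nondecreasing in each argument, and $\pi_k(W)=\Pi_k\{F_W(t_2),\dots,F_W(t_m)\}$.

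The point $\mathbf t=(t_2,\dots,t_m)$ is interior to the region. By (S1),

$$
\epsilon^{-1}\{\pi_k(W)-\Pi_k(\mathbf t)\}\to b_k(\eta^2-1)\quad\text{in }L^2,\qquad b_k=\sum_{l=2}^mf(x_l)\frac{\partial\Pi_k}{\partial u_l}(\mathbf t)\ge0 .
$$

Moreover, $b_m>0$ because $\Pi_m=u_m^{m-1}$.

Each difference $\rho_{t_k}(W)-\rho_{t_{k-1}}(W)$ has mean zero, so we may subtract $\Pi_k(\mathbf t)$ from $\pi_k(W)$ in (2). Using $E(\eta^2-1)^2=2$, we obtain the stated expansion with

$$
C_{m,\alpha}=2\alpha\sum_{k=2}^m\Big\{\frac{f(x_k)}{\bar F(x_k)}-\frac{f(x_{k-1})}{\bar F(x_{k-1})}\Big\}b_k .
$$

Now

$$
\frac{\bar F(x)}{f(x)}=\int_0^\infty(1+y/x)^{-1/2}e^{-y/2}\,dy
$$

is strictly increasing in $x$, and $x_k<x_{k-1}$. Every expression in braces is thus positive, so $C_{m,\alpha}>0$. ∎

### S5 Proof of Theorem 4

Take $U_i=\xi_i^2$, and let $G$ be an independent standard normal variable. For $\sigma\ge1$, put

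$$
u=\sigma^{1/3},\qquad y=\sigma^2/2+\sigma u,\qquad \alpha=\alpha(\sigma)=\mathrm{pr}(\xi_1^2+\sigma G>y).
$$

*Step 1: the level.* Let $\Gamma(x)=e^{x/2}\bar F(x)$. A Gaussian change of measure gives

$$
\alpha=A\,e^{-\sigma^2/8-\sigma u/2},\qquad A=E\,\Gamma\{\sigma(u-G)\}. \tag{S2}
$$

The standard normal tail bounds give $\Gamma\le1$ everywhere, and $\Gamma(x)\le\{2/(\pi x)\}^{1/2}$ for $x>0$. Splitting the expectation at $G=u/2$ and using $\sigma u=u^4$,

$$
A\le\frac{2}{\sqrt\pi\,u^2}+\bar\Phi(u/2)=\frac{2+o(1)}{\sqrt\pi\,u^2}\qquad(\sigma\to\infty). \tag{S3}
$$

The function $\alpha(\sigma)$ is positive and continuous, and it tends to zero. Every sufficiently small level is therefore of this form, with $\sigma\to\infty$ as the level tends to zero. Also, (S2) gives $\alpha\le e^{-\sigma^2/8}$, so

$$
u^2/2\le\log^{1/3}(1/\alpha). \tag{S4}
$$

*Step 2: the model.* Fix $\sigma$ large enough that $A<1$. Let $W=\kappa\chi_s^2$ with $\kappa=\sigma/\sqrt{2s}$, and let $s\to\infty$. By the central limit theorem and $s\kappa^2=\sigma^2/2$,

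$$
W-s\kappa\Rightarrow\sigma G,\qquad W^*-s\kappa\Rightarrow\sigma^2/2+\sigma G,\qquad Me^{-s\kappa/2}\to e^{\sigma^2/8}.
$$

Hence $q_\alpha-s\kappa\to y$ and $\alpha e^{q_\alpha/2}/M\to A<1$. For large $s$ we can apply (3) with $q=q_\alpha$. Passing to the limit gives

$$
S^*(\alpha)-\alpha\ge\bar\Phi(u+\sigma/2)-\alpha\bar\Phi(u).
$$

*Step 3: the comparison.* Now let $\sigma\to\infty$. By Mills' ratio, (S2), (S3) and $\sigma=u^3$,

$$
\bar\Phi(u+\sigma/2)\sim\frac2\sigma\,\phi(u)\,e^{-\sigma^2/8-\sigma u/2}=\frac{2\alpha\phi(u)}{A\sigma}\ge\{\sqrt\pi+o(1)\}\frac{\alpha\phi(u)}{u}.
$$

Since $\bar\Phi(u)\le\phi(u)/u$,

$$
S^*(\alpha)-\alpha\ge\{\sqrt\pi-1+o(1)\}\,\alpha\,\phi(u)/u .
$$

Combining this with (S4) completes the proof. ∎
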